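\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[A logarithmic big pieces theorem]{A logarithmic big pieces theorem on metric spaces and singular integrals on algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

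\begin{abstract}
We prove a big pieces theorem with logarithmic loss for Calder\'on--Zygmund operators on geometrically doubling metric spaces, uniformly over all upper doubling measures with a given dominating function. In particular, passing to a union of $L$ sets costs a factor $\log L$, and only $\sqrt{\log L}$ for antisymmetric kernels. Both rates are optimal. For odd Euclidean kernels we obtain the bound $\sqrt{\log D}$ on real algebraic varieties of degree $D$ and on minimal varieties with area ratios at most $D$. This yields the sharp answer to the Macintyre--Fuchs problem in several complex variables.
\end{abstract}

\maketitle

\section{Introduction}

Settling a problem that goes back to Macintyre and Fuchs \cite{MF}, Anderson and Eiderman \cite{AE} showed that every polynomial $P$ of degree $D$ in one variable satisfies
\begin{equation}\label{eq:AE}
  \Hd^1_\infty\big(\{|P'/P|>t\}\big)\le \frac{C}{t}\,D\sqrt{\log 2D},
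\end{equation}
and that the right-hand side has the correct order. Here $\Hd^n_\infty$ is the Hausdorff content. Behind \eqref{eq:AE} lies a fact of non-homogeneous analysis: a measure of linear growth which is concentrated around $D$ points has a Cauchy integral operator of norm $O(\sqrt{\log D})$. Eiderman, Nazarov and Volberg \cite{ENV} extended this to Riesz kernels, again for finitely many points. The purpose of this paper is to show that neither the points, nor the kernel, nor the Euclidean space is responsible for the phenomenon.

Our setting is that of the $Tb$ theorem of Hyt\"onen and Martikainen \cite{HM}: a geometrically doubling metric space, a dominating function $\lambda$, and a kernel which is standard with respect to $\lambda$. That theorem decides whether the operator is bounded for one given measure. We ask how large the norm can be when the measure is only known to be dominated by $\lambda$ and to live on or near a given set $E$, and we denote the answer by $[E]$. This number is bounded for points and, in the case of smooth odd kernels, for Lipschitz graphs. We prove that
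\[
  [E_1\cup\dots\cup E_L]\lesssim \log(2L)\,\max_i\,[E_i]
\]
for arbitrary sets, with $\sqrt{\log 2L}$ in place of $\log 2L$ if the kernel is antisymmetric. Thus the Cauchy integral has norm $O(\sqrt{\log L})$ for every measure of linear growth on $L$ Lipschitz graphs, however they cross each other. Adding up the pieces by the method of David \cite{Da} gives a power of $L$, and we know of no better earlier bound. In fact $E$ need not be a finite union. It suffices that every discrete probability measure on $E$ has a piece of mass $p$ on a good set, and the loss is then logarithmic in $1/p$.

A second theorem treats sets whose complexity is measured by a degree. On a real algebraic variety of degree $D$, of any dimension and codimension, the norms of all smooth odd singular integrals are $O(\sqrt{\log D})$. The same holds on minimal varieties with area ratios at most $D$. We deduce that \eqref{eq:AE} remains true, and sharp, in the unit ball of $\C^q$ for the content of dimension $2q-1$.

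Here is the idea. We pick one of the good sets at random and follow the probability that it meets the ball $B(x,r)$. As $r$ decreases, this probability can drop by a fixed factor only $O(\log 1/p)$ times. Between two such drops, a suitably conditioned random set passes close to any given point with probability near one. The corresponding part of the operator is therefore an average of good operators, up to a small multiple of itself which can be absorbed. Absorption after averaging is familiar from the work of Nazarov, Treil and Volberg \cite{NTV}, and we also borrow their suppressed kernels \cite{NTV:Vit}. For varieties, the area ratio takes over the role of the probability. We control flatness by its increments, as do Naber and Valtorta \cite{NV}; the point for us is that the increments of its \emph{logarithm} suffice. Real varieties have no monotonicity formula, but their complexifications do, and this turns out to be enough.

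Our results are sufficient conditions for boundedness. Necessary conditions in terms of Jones' square function are known for the Cauchy kernel \cite{AT}, for the Riesz kernel of codimension one \cite{DT} and, for Ahlfors regular measures, have recently been announced in every codimension \cite{OAI}. We add nothing in that direction. In particular, we do not settle the conjecture of Mateu, Prat and Verdera \cite{MPV} on Riesz capacities, or the question whether positive Favard length implies positive analytic capacity (see \cite{CT}).

The precise statements are given in the next section. The applications are collected in the last one.

\section{Preliminaries and the main results}

\subsection{Spaces and measures}
Let $(X,d)$ be a geometrically doubling metric space, so that every ball is covered by a bounded number of balls of half the radius. Balls are closed. We fix a Borel function $\lambda\colon X\times(0,\infty)\to(0,\infty)$, non-decreasing in the second variable, such that
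\[
  \lambda(x,2r)\le C_\lambda\lambda(x,r),\qquad \lambda(x,r)\le C_\lambda\lambda(y,r)\quad\text{if } d(x,y)\le r.
\]
The second condition is not imposed in \cite{HM}, but a dominating function can always be modified so as to satisfy it \cite{HYY}. We write $\M$ for the class of Borel measures with $\mu(B(x,r))\le\lambda(x,r)$ for all balls, and $\M_b$ for those members of $\M$ that have bounded support. The total mass of $\mu$ is $\|\mu\|$.

\subsection{Standard kernels and variable truncations}
We fix a standard kernel $K$. This means that for some $0<\alpha\le1$ we have $|K(x,y)|\le C_K/\lambda(x,d(x,y))$ for $x\ne y$, and
\[
  |K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le C_K\frac{d(x,x')^\alpha}{d(x,y)^\alpha\lambda(x,d(x,y))}
\]
whenever $d(x,y)\ge2d(x,x')$. It is antisymmetric if $K(x,y)=-K(y,x)$.

A \emph{gauge} is a $1$-Lipschitz function $\Phi\colon X\to(0,\infty)$ with positive infimum. For $\mu\in\M_b$ we set
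\[
  T_\Phi f(x)=\int_{d(x,y)>\Phi(x)}K(x,y)f(y)\,d\mu(y).
\]
The kernel of $T_\Phi$ is bounded on $\spt\mu\times\spt\mu$, so the norm $\|T_\Phi\|_\mu$ of $T_\Phi$ on $L^2(\mu)$ is finite. Constant gauges give the usual truncations $T_\epsilon$.

\subsection{The Calder\'on--Zygmund constant of a set}
For a non-empty set $E\subset X$, define
\[
  [E]=1+\sup\big\{\|T_\Phi\|_\mu:\ \mu\in\M_b,\ \Phi\text{ a gauge with }\Phi\ge\dist(\cdot,E)\big\}.
\]
Clearly $[E]\le[E']$ if $E\subset E'$. The choice $\Phi=\max(\epsilon,\dist(\cdot,E))$ shows that
\begin{equation}\label{eq:onE}
  \sup_{\epsilon>0}\|T_\epsilon\|_\mu\le[E]\qquad\text{if }\mu\in\M_b\text{ is supported on }E.
\end{equation}
Measures off $E$ are included in the definition because they are needed in estimates like \eqref{eq:AE}.

\subsection{The Euclidean setting}
By this we mean that $X=\R^m$, that $\lambda(x,r)=r^n$ for an integer $0<n<m$, and that $K(x,y)=k(x-y)$, where $k$ is odd, of class $C^2$ away from the origin, and $|\nabla^jk(x)|\le C_K|x|^{-n-j}$ for $j=0,1,2$. The Cauchy kernel and the components of the Riesz kernel $x/|x|^{n+1}$ are examples.

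\subsection{Implicit constants}
In the notation $\lesssim$ and $\sim$, the constants may depend on the geometric doubling constant and on $C_\lambda$, $C_K$ and $\alpha$, and in the Euclidean setting on $m$. They never depend on the sets, measures or gauges under consideration, or on the parameters $A$, $p$, $L$ and $D$ below.

\medskip

We can now state the two main theorems.

\begin{thm}\label{thm:main}
Let $A\ge1$, $0<p\le1$, and let $E\subset X$ be non-empty. Suppose that every finitely supported probability measure on $E$ gives mass at least $p$ to some set $F$ with $[F]\le A$. Then
\[
  [E]\lesssim A\log(2/p).
\]
If $K$ is antisymmetric, then $[E]\lesssim A\sqrt{\log(2/p)}$.

In particular, these bounds hold with $p=1/L$ if $E=E_1\cup\dots\cup E_L$ and $[E_i]\le A$ for every $i$.
\end{thm}

\begin{thm}\label{thm:var}
In the Euclidean setting, let $1\le h\le n$ and $D\ge1$, and let $Z\subset\R^m$ be a non-empty set of one of the following two kinds.
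\begin{itemize}
\item[(a)] $Z$ is the support of a stationary integral $h$-varifold $V$ in $\R^m$ with $\|V\|(B(x,r))\le D\omega_hr^h$ for all balls, where $\omega_h$ is the volume of the unit ball of $\R^h$.
\item[(b)] $Z$ is the set of real points of an algebraic variety in $\C^m$ of pure complex dimension $h$ and degree at most $D$.
\end{itemize}
Then $[Z]\lesssim\sqrt{\log 2D}$.
\end{thm}

\begin{rem}\label{rem:main}
\begin{itemize}
\item[(i)] We show in Section \ref{sec:examples} that $[E]\lesssim1$ if $E$ is a point. In the Euclidean setting the same is true if $E$ is an $n$-dimensional Lipschitz graph, with dependence on the Lipschitz constant.
\item[(ii)] The factor $\log L$ is optimal for general kernels. Take $X=\R$, $\lambda(x,r)=2r$, $K(x,y)=|x-y|^{-1}$ and $E=\{1/L,2/L,\dots,1\}$. Let $\mu$ be Lebesgue measure on $[0,1]$ and $\Phi=\max(1/L,\dist(\cdot,E))$. Then $T_\Phi1\ge\log(L/2)$ on $[0,1]$.
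\item[(iii)] The square roots in both theorems are optimal, already for the Cauchy kernel. See Remark \ref{rem:sharp}.
\end{itemize}
\end{rem}

\section{Maximal functions and suppressed kernels}

This section collects the routine tools. For $\mu\in\M$ and a gauge $\Phi$, let
\begin{align*}
  M_\mu f(x)&=\sup_{r>0}\frac1{\lambda(x,r)}\int_{B(x,r)}|f|\,d\mu,\\
  P_\Phi(x,y)&=\frac{\Phi(x)^\alpha}{(\Phi(x)+d(x,y))^\alpha\,\lambda(x,\Phi(x)+d(x,y))}.
\end{align*}
A kernel is called \emph{negligible} if its absolute value is $\lesssim P_\Phi(x,y)+P_\Phi(y,x)$ for some gauge $\Phi$. An example is the restriction of $K$ to any set on which $d(x,y)\sim\Phi(x)$, or on which $d(x,y)\sim\Phi(y)$.

\begin{lem}\label{lem:max}
If $\mu,\sigma\in\M$ and $1<s\le\infty$, then $M_\mu\colon L^s(\mu)\to L^s(\sigma)$ has norm $\lesssim_s1$. Moreover $\int P_\Phi(x,y)|f(y)|\,d\mu(y)\lesssim M_\mu f(x)$, and a negligible kernel defines an operator of norm $\lesssim1$ on $L^2(\mu)$.
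\end{lem}

\begin{proof}
The case $s=\infty$ is obvious. The weak $(1,1)$ bound follows from the $5r$-covering lemma, since $\sigma(B(x,5r))\lesssim\lambda(x,r)$. Now interpolate. For the second assertion, sum over the regions where $\Phi(x)+d(x,y)\sim2^j\Phi(x)$. The last one follows from the first two and duality.
\end{proof}

\begin{lem}\label{lem:whitney}
Let $\Phi$ be a gauge. There are countably many points $z_j$ and a Borel partition $(W_j)$ of $X$ such that, with $r_j=\Phi(z_j)$,
\begin{itemize}
\item[(i)] the balls $B(z_j,r_j/100)$ are disjoint;
\item[(ii)] $W_j\subset B(z_j,r_j/40)$;
\item[(iii)] the balls $B_j=B(z_j,r_j/4)$ have overlap $\lesssim1$.
\end{itemize}
\end{lem}

\begin{proof}
Take a maximal family satisfying (i). For every $x$ there is then an index $j$ with
\[
  100\,d(x,z_j)\le\Phi(x)+r_j\le2r_j+d(x,z_j).
\]
Hence the balls in (ii) cover $X$, and we make them disjoint. If $x\in B_j$, then $r_j\sim\Phi(x)$. So (iii) follows from (i) and geometric doubling.
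\end{proof}

Fix a Lipschitz function $\chi\colon[0,\infty)\to[0,1]$ which equals $1$ on $[0,8]$ and $0$ on $[16,\infty)$. In the spirit of \cite{NTV:Vit}, set
\[
  K_\Phi(x,y)=K(x,y)\,\chi\Big(\frac{\Phi(x)+\Phi(y)}{d(x,y)}\Big),\qquad K_\Phi(x,x)=0,
\]
and let $S_\Phi$ be the integral operator with this kernel. If $K$ is antisymmetric, so is $K_\Phi$.

\begin{lem}\label{lem:supp}
The kernel $K_\Phi$ is standard, uniformly in $\Phi$, and has the following properties.
\begin{itemize}
\item[(i)] $K_\Phi(x,y)=0$ if $d(x,y)\le\Phi(x)/16$, and $K_\Phi(x,y)=K(x,y)$ if $d(x,y)\ge\Phi(x)/3$. In particular, $|S_\Phi f-T_\Phi f|\lesssim M_\mu f$.
\item[(ii)] If $d(x,x')\le\Phi(x)/3$, then for all $y$
\[
  |K_\Phi(x,y)-K_\Phi(x',y)|+|K_\Phi(y,x)-K_\Phi(y,x')|\lesssim\frac{d(x,x')^\alpha}{\Phi(x)^\alpha}P_\Phi(x,y).
\]
Consequently $|S_\Phi1(x)-S_\Phi1(x')|\lesssim(d(x,x')/\Phi(x))^\alpha$.
\end{itemize}
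\end{lem}

\begin{proof}
Let $v$ and $v'$ be the arguments of $\chi$ for the pairs $(x,y)$ and $(x',y)$, where $d(x,y)\ge2d(x,x')$. Then
\[
  |v-v'|\lesssim(1+\min(v,v'))\frac{d(x,x')}{d(x,y)},
\]
while $\chi(v)=\chi(v')$ if $\min(v,v')\ge16$. So $K_\Phi$ is standard. Part (i) follows from $\Phi(x)\le\Phi(x)+\Phi(y)\le2\Phi(x)+d(x,y)$.

In (ii), the smoothness of $K_\Phi$ gives the claim if $d(x,y)$ is at least $\max(2d(x,x'),\Phi(x)/32)$. If $d(x,y)<\Phi(x)/32$ and $d(x,x')\le\Phi(x)/64$, all four kernel values vanish by (i). In the remaining case $d(x,y)\lesssim\Phi(x)\sim d(x,x')$, and by (i) all four values are $\lesssim1/\lambda(x,\Phi(x))$.
\end{proof}

The next lemma is the only place where we use the $Tb$ theorem of \cite{HM}. With $b_1=b_2=1$, it states that an $L^2(\mu)$-bounded operator $S$ with a standard kernel satisfies
\[
  \|S\|\lesssim1+\|S1\|_{\mathrm{BMO}^2_3(\mu)}+\|S^*1\|_{\mathrm{BMO}^2_3(\mu)}+\sup_B\frac{|\langle S1_B,1_B\rangle|}{\mu(3B)}.
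\]
The pairing is bilinear, and $\|f\|_{\mathrm{BMO}^2_3(\mu)}$ is the supremum over balls $B$ of $\inf_c\mu(3B)^{-1/2}\|f-c\|_{L^2(B,\mu)}$.

\begin{lem}\label{lem:T1}
Let $K$ be antisymmetric, $\Phi$ a gauge and $\Lambda\ge1$. If $\|S_\Phi1\|_{L^2(\mu)}\le\Lambda\|\mu\|^{1/2}$ for every $\mu\in\M_b$, then $\|T_\Phi\|_\mu\lesssim\Lambda$ for every $\mu\in\M_b$.
\end{lem}

\begin{proof}
Fix $\mu$ and a ball $B$. The hypothesis, applied to the restriction of $\mu$ to $2B$, gives $\|S_\Phi1_{2B}\|_{L^2(B,\mu)}\le\Lambda\mu(2B)^{1/2}$. The function $S_\Phi1_{X\setminus2B}$ has oscillation $\lesssim1$ on $B$, since $K_\Phi$ is standard. So $S_\Phi1=-S_\Phi^*1$ has BMO norm $\lesssim\Lambda$. Also $\langle S_\Phi1_B,1_B\rangle=0$ by antisymmetry. Hence $\|S_\Phi\|_\mu\lesssim\Lambda$, and Lemma \ref{lem:supp}(i) concludes the proof.
\end{proof}

\section{Points and regular sets}\label{sec:examples}

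We check that the familiar good sets have bounded constants. The second argument below is essentially David's \cite{Da}.

\begin{lem}\label{lem:point}
We have $[\{a\}]\lesssim1$ for every $a\in X$.
\end{lem}

\begin{proof}
Let $\Phi\ge d(\cdot,a)$ and $d(x,y)>\Phi(x)$. Then $\Phi(y)\le2d(x,y)$ and $d(x,y)\le\Phi(x)+\Phi(y)$. Thus $d(x,y)\sim\max(\Phi(x),\Phi(y))$, and the kernel of $T_\Phi$ is negligible.
\end{proof}

\begin{lem}\label{lem:regular}
Let $\nu\in\M$ have support $E$, and let $\nu(B(z,r))\ge c\lambda(z,r)$ for all $z\in E$ and $r>0$. If the truncations $T_\epsilon$ have norm at most $A\ge1$ on $L^2(\nu)$, then $[E]\lesssim_cA$.
\end{lem}

\begin{proof}
We indicate the measure by writing $S_\epsilon(f\sigma)$. The space $(E,d,\nu)$ is of homogeneous type. By Lemma \ref{lem:supp} and the classical theory \cite{CW}, $S_\epsilon$ and its transpose have norm $\lesssim_{c,s}A$ on $L^s(\nu)$ for $1<s<\infty$.

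Let $\sigma\in\M$, and suppose that $f\mapsto S_\epsilon(f\sigma)$ has norm at most $A_s$ from $L^s(\sigma)$ to $L^s(\nu)$. We claim that for $x\in X$ and $r\ge\max(\epsilon,\dist(x,E))$,
\begin{multline}\label{eq:cotlar}
  \Big|\int_{d(x,y)>r}K(x,y)f(y)\,d\sigma(y)\Big|\\
  \lesssim_c M_\nu\big(S_\epsilon(f\sigma)\big)(x)+(1+A_s)\big(M_\sigma(|f|^s)(x)\big)^{1/s}.
\end{multline}
Indeed, let $B=B(x,3r)$ and $f_1=f1_{2B}$. Note that $\nu(B)\gtrsim_c\lambda(x,r)$. For $w\in B$, the integral on the left differs from $S_\epsilon(f\sigma)(w)-S_\epsilon(f_1\sigma)(w)$ by $O(M_\sigma f(x))$. Average over $w\in B$ with respect to $\nu$, and use H\"older's inequality and the bound $A_s$ on the term with $f_1$. This gives \eqref{eq:cotlar}.

Now let $\mu\in\M_b$. We first apply \eqref{eq:cotlar} to the transposed kernel, with $\sigma=\nu$ and $r=\max(\epsilon,\dist(x,E))$. Its left-hand side then differs from $|S^*_\epsilon(f\nu)(x)|$ by $O(M_\nu f(x))$. By Lemma \ref{lem:max}, $S_\epsilon^*$ maps $L^u(\nu)$ to $L^u(\mu)$ with norm $\lesssim_{c,u}A$ for every $1<u<\infty$; one just takes $1<s<u$. By duality, $S_\epsilon$ maps $L^s(\mu)$ to $L^s(\nu)$ with norm $\lesssim_cA$ for $s=3/2$ and $s=2$.

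Finally, let $\Phi\ge\dist(\cdot,E)$ be a gauge. Apply \eqref{eq:cotlar} with $\sigma=\mu$, $s=3/2$, $\epsilon=\inf\Phi$ and $r=\Phi(x)$. Lemma \ref{lem:max} gives $\|T_\Phi\|_\mu\lesssim_cA$.
\end{proof}

In the Euclidean setting, the hypotheses of Lemma \ref{lem:regular} hold for a multiple of the surface measure on any $n$-dimensional Lipschitz graph; see \cite{To:UR} for kernels of class $C^2$. This justifies Remark \ref{rem:main}(i).

\section{Reduction to a random finite set}

\begin{lem}\label{lem:reduction}
It suffices to prove Theorem \ref{thm:main} when $E$ is finite and there are non-empty sets $E_\omega\subset E$, indexed by a finite probability space $(\Omega,\Prob)$, such that
\begin{equation}\label{eq:random}
  [E_\omega]\le A\quad\text{for all }\omega\in\Omega,\qquad\Prob(x\in E_\omega)\ge p\quad\text{for all }x\in E.
\end{equation}
\end{lem}

\begin{proof}
Let $E$ be as in the theorem. Fix $\mu\in\M_b$ and a gauge $\Phi\ge\dist(\cdot,E)$, and put $\epsilon=\inf\Phi$. The support of $\mu$ is totally bounded, so there is a finite set $E'\subset E$ with
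\[
  \dist(x,E')\le\dist(x,E)+\epsilon\le2\Phi(x),\qquad x\in\spt\mu.
\]
The gauge $\Phi'=\max(\Phi,\dist(\cdot,E'))$ satisfies $\Phi\le\Phi'\le2\Phi$ on $\spt\mu$. Therefore $T_\Phi-T_{\Phi'}$ has a negligible kernel there, and $\|T_\Phi\|_\mu\lesssim[E']$.

Let $\mathcal F$ be the finite family of non-empty sets $F\subset E'$ with $[F]\le A$. By the hypothesis and the monotonicity of $[\,\cdot\,]$, every probability measure on $E'$ gives mass at least $p$ to a member of $\mathcal F$. Von Neumann's minimax theorem provides a probability on $\mathcal F$ for which every point of $E'$ is covered with probability at least $p$. This is \eqref{eq:random} for $E'$.
\end{proof}

From now until the end of Section \ref{sec:synthesis}, we assume \eqref{eq:random} and fix a gauge $\Phi\ge\dist(\cdot,E)$. For $0<t<1$ we consider the quantile
\[
  \delta_t(x)=\min\big\{r\ge0:\ \Prob(\dist(x,E_\omega)\le r)\ge t\big\}.
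\]
It is $1$-Lipschitz in $x$ and non-decreasing in $t$, and
\begin{equation}\label{eq:quantile}
  \Prob\big(\dist(x,E_\omega)<\delta_t(x)\big)\le t\le\Prob\big(\dist(x,E_\omega)\le\delta_t(x)\big).
\end{equation}
If $t\le p$, then $\delta_t$ vanishes on $E$, so that $\delta_t\le\dist(\cdot,E)\le\Phi$.

Put $t_g=(10/11)^{g+1}$, and let $N\ge0$ be the least integer with $t_N\le p$. The gauges $\Psi_g=\max(\Phi,\delta_{t_g})$ satisfy
\begin{equation}\label{eq:layers}
  \Psi_0\ge\Psi_1\ge\dots\ge\Psi_N=\Phi,\qquad N+1\lesssim\log(2/p).
\end{equation}

\section{Estimates for a single layer}

Throughout this section $\mu\in\M_b$ is arbitrary. We begin with the absorption argument.

\begin{lem}\label{lem:absorb}
Let $G\subset X$ be a Borel set, $\Psi$ a gauge, and $\Prob'$ a probability on $\Omega$ such that
\[
  \Prob'\big(\dist(x,E_\omega)\le\Psi(x)\big)\ge10/11\qquad\text{for all }x\in G.
\]
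Then $\|1_GT_\Psi1_G\|_\mu\le2A$.
\end{lem}

\begin{proof}
Write $U=1_GT_\Psi1_G$ and $F_\omega=\{x\in G:\dist(x,E_\omega)\le\Psi(x)\}$. The gauge $\max(\Psi,\dist(\cdot,E_\omega))$ is admissible in the definition of $[E_\omega]$, and it equals $\Psi$ on $F_\omega$. Hence $\|1_{F_\omega}U1_{F_\omega}\|_\mu\le A$.

Let $Q_\omega$ be multiplication by the indicator of $G\setminus F_\omega$. Then
\begin{equation}\label{eq:expand}
  U=1_{F_\omega}U1_{F_\omega}+Q_\omega U+UQ_\omega-Q_\omega UQ_\omega.
\end{equation}
We take the expectation $\Exp'$ with respect to $\Prob'$. The operator $\Exp'Q_\omega$ is multiplication by a function with values in $[0,1/11]$. It follows that $\Exp'\|Q_\omega f\|_2^2\le\|f\|_2^2/11$, and by the Cauchy--Schwarz inequality
\[
  |\Exp'\langle UQ_\omega f,Q_\omega f'\rangle|\le\tfrac1{11}\|U\|_\mu\|f\|_2\|f'\|_2.
\]
Thus \eqref{eq:expand} gives $\|U\|_\mu\le A+\frac3{11}\|U\|_\mu$. Since $\|U\|_\mu$ is finite, the claim follows.
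\end{proof}

\begin{prop}\label{prop:layer}
We have $\|T_{\Psi_0}\|_\mu\lesssim A$, and $\|T_{\Psi_g}-T_{\Psi_{g-1}}\|_\mu\lesssim A$ for $1\le g\le N$.
\end{prop}

\begin{proof}
The first bound is Lemma \ref{lem:absorb} with $G=X$ and $\Prob'=\Prob$, in view of \eqref{eq:quantile}.

For the second, abbreviate $\Psi=\Psi_{g-1}$, $\Psi'=\Psi_g$ and $t=t_{g-1}$. The operator $T_{\Psi'}-T_\Psi$ has the kernel $K$ restricted to
\[
  \Sigma=\{(x,y):\ \Psi'(x)<d(x,y)\le\Psi(x)\}.
\]
Apply Lemma \ref{lem:whitney} to $\Psi$, and set
\[
  G_j=\{x\in B_j:\ \Psi'(x)<r_j/8\},\qquad U=\sum_j1_{W_j}1_{G_j}T_{\Psi'}1_{G_j}.
\]
The kernel of $U$ is $K$ restricted to a set $\Sigma'$. If $x\in W_j$ and $y\in B_j$, then $d(x,y)\le r_j/40+r_j/4<\Psi(x)$, and so $\Sigma'\subset\Sigma$. Conversely, let $(x,y)\in\Sigma$ with $x\in W_j$ and $d(x,y)<r_j/16$. Then $x,y\in B_j$ and
\[
  \Psi'(x)<r_j/16,\qquad\Psi'(y)\le\Psi'(x)+d(x,y)<r_j/8,
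\]
so $(x,y)\in\Sigma'$. We conclude that $d(x,y)\sim\Psi(x)$ on $\Sigma\setminus\Sigma'$. This part of the kernel is negligible.

It remains to estimate $U$. Fix $j$ with $G_j\ne\emptyset$. Since $\Psi'$ is $1$-Lipschitz, we have $\Phi(z_j)\le\Psi'(z_j)<r_j/8+r_j/4<r_j$. As $r_j=\max(\Phi(z_j),\delta_t(z_j))$, this forces $r_j=\delta_t(z_j)$. By \eqref{eq:quantile}, the event
\[
  \Omega_j=\{\omega:\ \dist(z_j,E_\omega)<r_j\}
\]
has probability at most $t$. On the other hand, for each $x\in G_j$ the event $\{\dist(x,E_\omega)\le\Psi'(x)\}$ has probability at least $t_g=10t/11$, and it is contained in $\Omega_j$. So Lemma \ref{lem:absorb} applies to $G_j$, $\Psi'$ and $\Prob'=\Prob(\,\cdot\,|\,\Omega_j)$. The sets $W_j$ are disjoint and the balls $B_j$ have bounded overlap, whence
\[
  \|Uf\|_2^2\le4A^2\sum_j\|1_{B_j}f\|_2^2\lesssim A^2\|f\|_2^2.\qedhere
\]
\end{proof}

\section{Synthesis}\label{sec:synthesis}

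We now prove Theorem \ref{thm:main}. By \eqref{eq:layers} and Proposition \ref{prop:layer},
\[
  \|T_\Phi\|_\mu\le\|T_{\Psi_0}\|_\mu+\sum_{g=1}^N\|T_{\Psi_g}-T_{\Psi_{g-1}}\|_\mu\lesssim A\log(2/p),
\]
which is the assertion for general kernels.

Let $K$ be antisymmetric. We show that the layers are almost orthogonal when tested on the constant function. Fix $\mu\in\M_b$ and write $S_\Phi1=f_0+\dots+f_N$, where
\[
  f_0=S_{\Psi_0}1,\qquad f_g=S_{\Psi_g}1-S_{\Psi_{g-1}}1\quad(g\ge1).
\]
Proposition \ref{prop:layer} and Lemma \ref{lem:supp}(i) give $\|f_g\|_2^2\lesssim A^2\|\mu\|$. Since $\Psi_{g-1}\ge\Psi_g$, Lemma \ref{lem:supp}(ii) gives
\[
  |f_g(x)-f_g(y)|\lesssim\big(d(x,y)/\Psi_g(x)\big)^\alpha\qquad\text{if }d(x,y)\le\Psi_g(x)/3.
\]
The tail $f_{g+1}+\dots+f_N$ equals $\int H_g(\cdot,y)\,d\mu(y)$ with $H_g=K_\Phi-K_{\Psi_g}$. This kernel is antisymmetric and bounded on $\spt\mu\times\spt\mu$. By Lemma \ref{lem:supp}(i), it vanishes unless $d(x,y)<\Psi_g(x)/3$. Therefore
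\begin{align*}
  \Big|\int\overline{f_g}\sum_{i>g}f_i\,d\mu\Big|
  &=\frac12\Big|\iint H_g(x,y)\big(\overline{f_g(x)}-\overline{f_g(y)}\big)\,d\mu(y)\,d\mu(x)\Big|\\
  &\lesssim\int\int_{0<d(x,y)<\Psi_g(x)}\frac{d(x,y)^\alpha}{\Psi_g(x)^\alpha}\,\frac{d\mu(y)}{\lambda(x,d(x,y))}\,d\mu(x)\lesssim\|\mu\|.
\end{align*}
Expanding the square, we arrive at
\[
  \|S_\Phi1\|_2^2=\sum_{g=0}^N\|f_g\|_2^2+2\operatorname{Re}\sum_{g=0}^{N-1}\int\overline{f_g}\sum_{i>g}f_i\,d\mu\lesssim(N+1)A^2\|\mu\|.
\]
This holds for every $\mu\in\M_b$, so Lemma \ref{lem:T1} yields $\|T_\Phi\|_\mu\lesssim A\sqrt{\log(2/p)}$.

Finally, a probability measure on $E_1\cup\dots\cup E_L$ gives mass at least $1/L$ to one of the sets $E_i$. The proof of Theorem \ref{thm:main} is complete.

\section{Minimal and algebraic varieties}

Here we prove Theorem \ref{thm:var}. For a measure $\sigma$ on $\R^m$, let
\[
  \beta_\sigma(x,r)^2=\inf_{\Pi}\frac1{r^n}\int_{B(x,r)}\frac{\dist(y,\Pi)^2}{r^2}\,d\sigma(y),
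\]
the infimum being over affine $n$-planes. We use the following estimate of Girela-Sarri\'on \cite{GS}. In the Euclidean setting, if $\sigma$ is compactly supported and $\sigma(B(x,r))\lesssim r^n$ for all balls, then
\begin{equation}\label{eq:GS}
  \sup_{\epsilon>0}\|T_\epsilon1\|_{L^2(\sigma)}^2\lesssim\|\sigma\|+\iint_0^\infty\beta_\sigma(x,r)^2\,\frac{\sigma(B(x,r))}{r^n}\,\frac{dr}r\,d\sigma(x).
\end{equation}

The two cases of the theorem are treated together. In case (a), put $\ell=h$. In case (b), put $\ell=2h$, and let $V$ be the complex variety with multiplicity one, regarded as a varifold in $\C^m\supset\R^m$. It is stationary and integral, and its area ratios are bounded by its degree; see \cite{Ch}. Thus, in both cases, $Z\subset\spt\|V\|$ and
\[
  \Theta(y,r):=\frac{\|V\|(B(y,r))}{\omega_\ell r^\ell}\le D.
\]
Balls measured by $\|V\|$ are taken in the ambient space of $V$. Let $\Pi_w$ denote the affine tangent plane of $V$ at $w$. The monotonicity formula \cite[\S17]{Si} reads
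\begin{equation}\label{eq:mono}
  \int_{B(y,R)\setminus B(y,r)}\frac{\dist(y,\Pi_w)^2}{|w-y|^{\ell+2}}\,d\|V\|(w)=\omega_\ell\big(\Theta(y,R)-\Theta(y,r)\big)
\end{equation}
for every $y$ and $0<r<R$. Also $\Theta(z,r)\ge1$ for $z\in\spt\|V\|$. Hence $\Theta(y,r)\ge2^{-\ell}$ as soon as $r\ge2\dist(y,Z)$ and $r>0$.

\begin{lem}\label{lem:real}
For $\|V\|$-almost every $w$ there is an affine $n$-plane $\Pi\subset\R^m$ such that $\dist(y,\Pi)^2\le2\dist(y,\Pi_w)^2$ for all $y\in\R^m$.
\end{lem}

\begin{proof}
In case (a), take any $n$-plane containing $\Pi_w$. In case (b), $\Pi_w$ is a complex $h$-plane, and $\dist(y,\Pi_w)^2=|Q(y-w)|^2$ for a Hermitian projection $Q$ of rank $m-h$. On $\R^m$ this is a non-negative quadratic polynomial. If $y_0$ is a minimum point, then
\[
  |Q(y-w)|^2\ge(y-y_0)\cdot(\operatorname{Re}Q)(y-y_0),\qquad y\in\R^m.
\]
We have $\operatorname{Re}Q=(Q+\overline Q)/2\ge Q/2$ as Hermitian matrices. By the min-max principle, the real symmetric matrix $\operatorname{Re}Q$ has at least $m-h\ge m-n$ eigenvalues not smaller than $1/2$. Let $\Pi$ pass through $y_0$ and be orthogonal to $m-n$ orthonormal real eigenvectors with such eigenvalues.
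\end{proof}

Fix a gauge $\Phi\ge\dist(\cdot,Z)$ on $\R^m$.

\begin{prop}\label{prop:beta}
If $\sigma$ is a finite measure on $\R^m$ with $\sigma(B(x,r))\lesssim r^n$ for all balls, then
\[
  \int\int_{2\Phi(x)}^\infty\beta_\sigma(x,r)^2\,\frac{dr}r\,d\sigma(x)\lesssim\log(2D)\,\|\sigma\|.
\]
\end{prop}

\begin{proof}
Define $\kappa(y,r)=1$ for $r<2\Phi(y)$, and otherwise
\[
  \kappa(y,r)=\min\Big(1,\ \frac1{r^2\|V\|(B(y,r))}\int_{B(y,3r)}\dist(y,\Pi_w)^2\,d\|V\|(w)\Big).
\]
Let $r\ge2\Phi(x)$, and choose $w\in B(x,2r)$ at random according to the normalized measure $\|V\|$. If $y\in B(x,r)$, then $B(y,r)\subset B(x,2r)\subset B(y,3r)$ and $\dist(y,\Pi_w)\le3r$. So the expectation of $\dist(y,\Pi_w)^2$ is at most $9r^2\kappa(y,r)$. Together with Lemma \ref{lem:real}, this shows that
\[
  \beta_\sigma(x,r)^2\lesssim r^{-n}\int_{B(x,r)}\kappa(y,r)\,d\sigma(y).
\]
In this integral $\Phi(y)\le\Phi(x)+r\le2r$. By Fubini's theorem and the growth of $\sigma$, it now suffices to prove that
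\begin{equation}\label{eq:kappa}
  \int_{\Phi(y)/2}^\infty\kappa(y,r)\,\frac{dr}r\lesssim\log2D\qquad\text{for every }y\in\R^m.
\end{equation}

For $j\ge0$, put $s_j=2^{j+1}\Phi(y)$, $\Theta_j=\Theta(y,s_j)$ and $a_j=\log(\Theta_{j+1}/\Theta_j)\ge0$. Since $2^{-\ell}\le\Theta_j\le D$, we have $\sum_ja_j\le\log(2^\ell D)$. We claim that
\begin{equation}\label{eq:kappaj}
  \kappa(y,r)\lesssim2^{-j}+\sum_{i=0}^{j+2}2^{i-j}a_i,\qquad s_j\le r<s_{j+1}.
\end{equation}
This is trivial if $a_j+a_{j+1}+a_{j+2}\ge1$. Otherwise $\Theta_{j+3}\le3\Theta_j$. We split the integral in the definition of $\kappa$, noting that $3r\le s_{j+3}$. The ball $B(y,s_0)$ contributes $\lesssim s_0^{\ell+2}\Theta_j$. For $i\le j+2$, by \eqref{eq:mono}, the annulus $B(y,s_{i+1})\setminus B(y,s_i)$ contributes
\[
  \lesssim s_i^{\ell+2}(\Theta_{i+1}-\Theta_i)\le s_i^{\ell+2}\Theta_{i+1}a_i\lesssim s_i^{\ell+2}\Theta_ja_i.
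\]
The denominator is $\gtrsim s_j^{\ell+2}\Theta_j$, and \eqref{eq:kappaj} follows. Summing it over $j$, and adding $O(1)$ for the range $r<s_0$, we get \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
By Lemma \ref{lem:T1}, it is enough to show that
\begin{equation}\label{eq:test}
  \|S_\Phi1\|_{L^2(\mu)}^2\lesssim\log(2D)\,\|\mu\|,\qquad\mu\in\M_b.
\end{equation}
We first flatten $\mu$ below the scale $\Phi$. Apply Lemma \ref{lem:whitney} to $\Phi$; only finitely many $W_j$ have positive measure. Let $\Delta_j$ be a flat $n$-dimensional disc with centre $z_j$ and radius $r_j/400$. Let $\sigma$ be the measure obtained by spreading each mass $\mu(W_j)\lesssim r_j^n$ uniformly over $\Delta_j$.

If $x\in\Delta_j$ and $r\le r_j/200$, the ball $B(x,r)$ meets no other disc. So $\sigma(B(x,r))\lesssim r^n$ and $\beta_\sigma(x,r)=0$. If $r>r_j/200$, every disc $\Delta_i$ that meets $B(x,r)$ has $r_i\lesssim r$, so that $W_i\subset B(x,Cr)$. Again $\sigma(B(x,r))\lesssim r^n$. In particular, $\beta_\sigma\lesssim1$ in the range $r_j/200<r<2\Phi(x)$. Proposition \ref{prop:beta} and \eqref{eq:GS} now give
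\[
  \sup_{\epsilon>0}\|T_\epsilon1\|_{L^2(\sigma)}^2\lesssim\log(2D)\,\|\mu\|,
\]
where the operator is formed with $\sigma$.

Write $u_\sigma(x)=\int K_\Phi(x,y)\,d\sigma(y)$, and define $u_\mu$ likewise. Take $\epsilon<\inf\Phi/200$ and $x\in\Delta_j$. In the difference $T_\epsilon1(x)-u_\sigma(x)$, the points $y$ with $|x-y|>r_j/200$ contribute $O(1)$. The others lie in $\Delta_j$, and those within distance $\dist(x,\partial\Delta_j)$ of $x$ cancel because the kernel is odd. Hence
\[
  |T_\epsilon1(x)-u_\sigma(x)|\lesssim1+\log\frac{r_j}{\dist(x,\partial\Delta_j)}.
\]
The right-hand side has bounded mean square over $\Delta_j$, and so $\|u_\sigma\|_{L^2(\sigma)}^2\lesssim\log(2D)\|\mu\|$.

It remains to return to $\mu$. By Lemma \ref{lem:supp}(ii), $u_\sigma$ has oscillation $\lesssim1$ on $W_j\cup\Delta_j$. Since $\sigma(\Delta_j)=\mu(W_j)$, we obtain $\|u_\sigma\|_{L^2(\mu)}^2\lesssim\log(2D)\|\mu\|$. The same lemma, applied in the second variable, gives $|K_\Phi(x,y)-K_\Phi(x,y')|\lesssim P_\Phi(y,x)$ for $y\in W_j$ and $y'\in\Delta_j$. Thus
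\[
  |u_\mu(x)-u_\sigma(x)|\lesssim\int P_\Phi(y,x)\,d\mu(y),
\]
and this has norm $\lesssim\|\mu\|^{1/2}$ in $L^2(\mu)$ by Lemma \ref{lem:max}. We have proved \eqref{eq:test}.
\end{proof}

\section{Application to the Macintyre--Fuchs problem and analytic capacity}

We stay in the Euclidean setting. For a finite complex measure $\nu$, write $T\nu(x)=\int K(x,y)\,d\nu(y)$ when $x\notin\spt\nu$.

\begin{prop}\label{prop:cartan}
If $\nu$ is a compactly supported complex measure on a closed set $Z\subset\R^m$, then for all $t>0$
\[
  \Hd^n_\infty\big(\{x\notin Z:\ |T\nu(x)|>t\}\big)\lesssim[Z]\,\frac{\|\nu\|}t.
\]
\end{prop}

\begin{proof}
The level set is open. By Frostman's lemma, it contains the compact support $F$ of a measure $\mu\in\M_b$ whose mass is $\gtrsim$ the left-hand side. Let $\Phi=\max(\dist(\cdot,Z),\dist(F,Z))$. For $x\in F$ and $y\in Z$ we have $\Phi(x)\le|x-y|$, so $K_\Phi(x,y)=K(x,y)$. The operator $S_\Phi$ has a standard kernel and norm $\lesssim[Z]$ on $L^2(\mu)$.

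Nazarov, Treil and Volberg \cite{NTV:weak} proved that a Calder\'on--Zygmund operator which is bounded on $L^2(\mu)$, where $\mu(B(x,r))\le r^n$, maps finite sums of point masses boundedly into $L^{1,\infty}(\mu)$. As $K_\Phi$ is bounded and uniformly continuous, the estimate extends to $\nu$ by approximation. Applying it to $S_\Phi/[Z]$, we get $\|\mu\|\lesssim[Z]\|\nu\|/t$.
\end{proof}

By our two theorems, the factor $[Z]$ is $O(\sqrt{\log2D})$ when $Z$ consists of $D$ points, or of $D$ graphs with a fixed Lipschitz constant, or is a variety of degree $D$. For points and the Cauchy kernel this is \eqref{eq:AE}. In several variables, write $|\partial P|^2=\sum_j|\partial P/\partial z_j|^2$.

\begin{thm}\label{thm:MF}
Let $P$ be a polynomial of degree $D\ge1$ on $\C^q$, and let $B$ be the unit ball. Then for all $t>0$
\[
  \Hd^{2q-1}_\infty\big(\{z\in B:\ P(z)\ne0,\ |\partial P(z)|>t|P(z)|\}\big)\le\frac{C_q}t\,D\sqrt{\log2D}.
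\]
For every $D$ there are $P$ and $t$ for which the reverse inequality holds with a constant $c_q>0$.
\end{thm}

\begin{proof}
The case $q=1$ is due to Anderson and Eiderman \cite{AE}, so let $q\ge2$. We use $m=2q$ and $n=2q-1$. The zero set $Z$ of $P$ satisfies condition (a) of Theorem \ref{thm:var} with $h=2q-2$. The function $u=\log|P|$ is subharmonic, $\Delta u$ is a positive measure on $Z$, and $|\nabla u|=|\partial P|/|P|$ off $Z$.

Normalize $P$ so that $\max_{4B}|P|=1$, the maximum being attained at $a$. By the Bernstein--Walsh inequality, $u\le D\log3$ on $12B\supset B(a,8)$. The mean of $u$ over $B(a,8)$ is at least $u(a)=0$. Hence $\int_{4B}|u|\lesssim D$. Testing $\Delta u$ against a cut-off function shows that its restriction $\nu$ to $3B$ has mass $\lesssim D$.

The difference between $u$ and the Newtonian potential of $\nu$ is harmonic inside $3B$, and its $L^1(3B)$ norm is $\lesssim D$. Therefore
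\[
  |\nabla u(z)|\le C\Big|\int\frac{z-w}{|z-w|^{2q}}\,d\nu(w)\Big|+CD,\qquad z\in B\setminus Z.
\]
If $t\le2CD$, the assertion is trivial because $\Hd^{2q-1}_\infty(B)\lesssim1$. If $t>2CD$, it follows from Proposition \ref{prop:cartan} and Theorem \ref{thm:var}, applied to each component of the Riesz kernel.

For the lower bound, take a polynomial $P_0$ of one variable and a number $t$ for which \eqref{eq:AE} is reversed up to a constant \cite{AE}. Dilations preserve this property, so we may assume that the level set $G$ lies in the disc of radius $1/2$. For $P(z)=P_0(z_1)$, the set in the theorem contains $G\times B'$, where $B'$ is the ball of radius $1/2$ in $\C^{q-1}$. The product of a Frostman measure on $G$ with Lebesgue measure on $B'$ shows that $\Hd^{2q-1}_\infty(G\times B')\gtrsim\Hd^1_\infty(G)$.
\end{proof}

\begin{rem}\label{rem:sharp}
Apply Proposition \ref{prop:cartan} to the Cauchy kernel and the counting measure of the zeros of $P_0$. It follows that the zero set $E$, which has at most $D$ points, satisfies $[E]\gtrsim\sqrt{\log2D}$. This set lies on a union of $D$ lines, which is an algebraic curve of degree $D$. So the square roots in Theorems \ref{thm:main} and \ref{thm:var} cannot be improved.
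\end{rem}

We end with the analytic capacity $\gamma$. It always satisfies $\gamma(F)\lesssim\Hd^1_\infty(F)$, and no converse holds for general compact sets. For sets of bounded complexity the two quantities are nearly the same.

\begin{cor}
Let $F\subset\C$ be a compact subset of a real algebraic curve of degree $D$, or of a union of $D$ rotated graphs of $1$-Lipschitz functions. Then
\[
  \gamma(F)\gtrsim\frac{\Hd^1_\infty(F)}{\sqrt{\log2D}}.
\]
\end{cor}

\begin{proof}
Let $\mu\in\M_b$ be a Frostman measure on $F$. By \eqref{eq:onE} and Theorem \ref{thm:var} or Theorem \ref{thm:main}, the truncated Cauchy integrals have norm $\lesssim\sqrt{\log2D}$ on $L^2(\mu)$. So $\mu'=\mu/\sqrt{\log2D}$ has linear growth and a Cauchy integral operator of norm $\lesssim1$ on $L^2(\mu')$. Every such measure on $F$ satisfies $\|\mu'\|\lesssim\gamma(F)$; see \cite[Chapter 4]{To:book}.
\end{proof}

\end{document}
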